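\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{descartes}{Descartes' rule of signs}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\sgnvar}{sgnvar}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}

\title[Descartes' Rule of Signs on Lines and Curves]{Descartes' Rule of Signs for Sparse Polynomials on Real Lines and Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rule of signs of Bihan and Dickenstein for systems supported on circuits bounds the number of positive zeros of a binomial on a line. We extend it to polynomials with any number $t$ of terms, and to any real algebraic curve. On a line the bound is $t-1+\sum_{i<j}(s_{ij}-1)$, where $s_{ij}$ is the circuit bound for the $i$-th and $j$-th terms. It follows that a plane curve of degree $d$ and a curve defined by $t$ monomials have $O(d^2t^2)$ nondegenerate intersection points in the real torus, which improves the bound $O(d^3t+d^2t^3)$ of Koiran, Portier and Tavenas. We also find the exact maximum for trinomials with real exponents on a line in any dimension.
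\end{abstract}

\maketitle

\section{Introduction}

For a finite sequence of real numbers, let $\sgnvar$ denote the number of sign changes that remain when its zero entries are deleted. The oldest bound for real roots in terms of signs goes back to 1637.

\begin{descartes}
A nonzero real polynomial $c_0+c_1x+\dots+c_rx^r$ has at most $\sgnvar(c_0,\dots,c_r)$ positive roots, counted with multiplicity.
\end{descartes}

Bihan and Dickenstein~\cite{BD} found a rule of this kind for $n$ equations in $n$ variables with $n+2$ monomials. Let $\A=\{w_0,\dots,w_{n+1}\}\subset\Z^n$ be a circuit, with affine relation $\lambda\in\Z^{n+2}$. Let $C\in\R^{n\times(n+2)}$ be a matrix of rank $n$ whose kernel contains a positive vector. The signs of the maximal minors of $C$ prescribe a way of grouping and ordering the entries of $\lambda$, which produces a sequence $\bar\lambda$. By \cite[Theorem~2.9]{BD}, if the number $n_\A(C)$ of positive solutions of $C\,(x^{w_0},\dots,x^{w_{n+1}})^{T}=0$ is finite, then
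\begin{equation}\label{eq:BD}
n_\A(C)\le\sgnvar(\bar\lambda).
\end{equation}

Bihan, Dickenstein and Forsg{\aa}rd~\cite{BDF} replaced the right member by one plus the sign variation of the partial sums of $\bar\lambda$. Their bound is optimal for every circuit, and it was localized in~\cite{B26b}. For general supports, Bihan~\cite{B26a} has given recursive bounds in terms of signs of minors. They start from a B\'ezout number which is exponential in the square of the codimension, as are the fewnomial bounds of~\cite{BS07,WW}.

The circuit rule is a statement about a line and a binomial. In the coordinates $z_\ell=x^{w_\ell}$ of $\RP^{n+1}$, the system becomes
\begin{equation}\label{eq:system}
Cz=0,\qquad f(z)=0,
\end{equation}
where $f=z^{\lambda_+}-z^{\lambda_-}$ and $\lambda_\pm$ are the positive and negative parts of $\lambda$. We keep the matrix $C$ and let
\[
f(z)=c_1z^{u_1}+\dots+c_tz^{u_t},\qquad u_i\in\Z^{n+2},
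\]
be \emph{any} real homogeneous Laurent polynomial. We write $n_f(C)$ for the number of solutions of~\eqref{eq:system} in $\RP^{n+1}$ with positive coordinates, counted with multiplicity.

\begin{problem}
Extend~\eqref{eq:BD} to a bound for $n_f(C)$ in terms of sign variations, valid for any number of terms. Then remove the assumption that the other equations are linear.
\end{problem}

Our answer to the first part is Theorem~\ref{thm:line}. After collecting the terms of $f$ which are proportional on the line, it reads
\begin{equation}\label{eq:intro}
n_f(C)\ \le\ t-1+\sum_{1\le i<j\le t}\bigl(\sgnvar(\bar u_i-\bar u_j)-1\bigr)
\end{equation}
whenever $n_f(C)$ is finite. For $t=2$ this is~\eqref{eq:BD}. Our main result, Theorem~\ref{thm:main}, answers the second part. It holds on every real algebraic curve, and each pair of terms contributes in addition twice the genus and the number of nonreal zeros and poles of its ratio.

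These bounds are at most quadratic in $t$. The general bounds obtained so far from Rolle's theorem and Wronskians are cubic. Koiran, Portier and Tavenas proved the bound $O(nt^3)$ on a line~\cite{KPT1} (see also~\cite{BKLNZ}), and the bound $O(d^3t+d^2t^3)$ on a plane curve of degree $d$~\cite{KPT2}. We get $t-1+n\binom t2$ and $\binom t2d^2+(t-1)(d^2+2)$, respectively. For a line in the plane, bounds linear in $t$ are known~\cite{Av,BE}.

Quadratic expressions of the same shape occur in the height inequality of Brownawell and Masser~\cite{BM}, and in bounds for the multiplicity of a \emph{single} solution~\cite{KS}. They come from counting the zeros of one Wronskian, while Rolle's theorem requires a chain of $t$ Wronskians. A related result is the theorem of Karp and Purbhoo~\cite{KP}: a real space of polynomials whose Wronskian has only real zeros is disconjugate on each interval free of these zeros.

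Our proof does not use Wronskians. We attach to the zeros of $f$ a matrix $H$ of harmonic functions such that $\operatorname{tr}H^2$ is subharmonic. A number of linear conditions equal to our bound forces $\operatorname{tr}H^2$ to vanish on the real locus, and the maximum principle concludes.

We also examine the limits of the result. The rule~\eqref{eq:intro} becomes false for $t=3$ if one uses the partial sums of~\cite{BDF}, and also if one allows real exponents. For trinomials with real exponents we prove that the exact maximum of the number of nondegenerate positive solutions is $3n+2=2+n\binom32$. We do not settle whether the bound $t-1+n\binom t2$ holds for real exponents and all $t$.

Section~\ref{sec:statement} contains the definitions and the statements. In Section~\ref{sec:coro} we derive the bounds in terms of numbers of monomials. The main theorem is proved in Section~\ref{sec:proof}. Section~\ref{sec:opt} deals with optimality and with real exponents.

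\section{Orderings, blocks and statement of the main result}\label{sec:statement}

\subsection{The matrix $C$}
Throughout, $C\in\R^{n\times(n+2)}$ has rank $n$ and its kernel contains a positive vector. This kernel defines a real projective line $L\subset\RP^{n+1}$. The points of $L$ with positive coordinates form an open arc $\Delta$. The restrictions to $L$ of the coordinates are the linear forms of a Gale dual of $C$. Conversely, any $n+2$ real linear forms in two variables, not all proportional and positive at a common point, arise in this way.

Let $a_0,\dots,a_{k-1}$ be the points of $L$ where some coordinate vanishes, numbered along the closed arc $L\setminus\Delta$. Thus $2\le k\le n+2$, and the endpoints of $\Delta$ are $a_0$ and $a_{k-1}$. Put $K_r=\{\ell: z_\ell(a_r)=0\}$. Then $(K_0,\dots,K_{k-1})$ is the ordered partition of \cite[\S2.3]{BD}. Up to reversal, it is determined by the signs of the maximal minors of $C$ \cite[Proposition~2.7]{BD}. For $v\in\R^{n+2}$ we set
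\[
\bar v=(\bar v_0,\dots,\bar v_{k-1}),\qquad \bar v_r=\sum_{\ell\in K_r}v_\ell .
\]
If $v\in\Z^{n+2}$ has coordinate sum zero, then $z^v$ is a rational function on $L$ with divisor $\sum_r\bar v_r\,a_r$.

\subsection{The rule on a line}
Two terms of $f$ with $\bar u_i=\bar u_j$ are proportional on $L$, and can be collected into one. We therefore assume that $\bar u_1,\dots,\bar u_t$ are distinct and that all the $c_i$ are nonzero. We define
\[
s_{ij}=\sgnvar(\bar u_i-\bar u_j).
\]
Since $f$ is homogeneous, $1\le s_{ij}\le k-1$ for $i\ne j$.

\begin{thm}\label{thm:line}
If $f$ does not vanish identically on $L$, then
\begin{equation}\label{eq:line}
n_f(C)\ \le\ t-1+\sum_{1\le i<j\le t}(s_{ij}-1).
\end{equation}
\end{thm}

\begin{example}
Let $\A$ be a circuit. The map $x\mapsto(x^{w_0}:\dots:x^{w_{n+1}})$ is an analytic isomorphism from $\R^n_{>0}$ onto the positive part of the hypersurface defined by $f=z^{\lambda_+}-z^{\lambda_-}$. Hence $n_\A(C)=n_f(C)$. If $\bar\lambda\neq0$, then~\eqref{eq:line} is exactly~\eqref{eq:BD}. If $\bar\lambda=0$, then $n_f(C)$ is zero or infinite.
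\end{example}

\begin{example}
Let $n=3$ and $K_r=\{r\}$ for $r=0,\dots,4$. Take
\[
f=c_1z_3^{2m}z_4^{3m}+c_2z_1^{m}z_2^{2m}z_3^{2m}+c_3z_0^{2m}z_1^{3m}+c_4z_0^{m}z_4^{4m}.
\]
Here $s_{14}=s_{24}=2$, and the other four numbers $s_{ij}$ equal $1$. So $n_f(C)\le5$ whenever it is finite, for every $m\ge1$.
\end{example}

\subsection{The main result}
A \emph{real curve} is a compact connected Riemann surface $X$ with an antiholomorphic involution $\sigma$. We denote by $\gamma$ its genus and by $X(\R)$ the fixed locus of $\sigma$, a finite union of disjoint circles. A meromorphic function or differential $g$ is \emph{real} if $\sigma^*g=\bar g$. An \emph{arc} is a subset of $X(\R)$ homeomorphic to an interval; a compact arc may be a single point.

\begin{definition}\label{def:block}
Let $R$ be a nonconstant real meromorphic function on $X$, and let $\Delta\subset X(\R)$ contain no zero and no pole of $R$. A \emph{block} of $R$ is one of the following:
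\begin{itemize}
\item[(i)] a nonreal zero or pole of $R$;
\item[(ii)] a compact arc in $X(\R)\setminus\Delta$ which contains zeros of $R$ but no pole, or poles of $R$ but no zero.
\end{itemize}
We denote by $\beta_\Delta(R)$ the least number of pairwise disjoint blocks needed to cover all the zeros and poles of $R$.
\end{definition}

Thus a run of consecutive real zeros, or of consecutive real poles, counts only once. Clearly $\beta_\Delta(R)=\beta_\Delta(1/R)$, and $\beta_\Delta(R)$ is at most the number of distinct zeros and poles of $R$.

\begin{thm}\label{thm:main}
Let $X$ be a real curve of genus $\gamma$. Let $g_1,\dots,g_t$ be nonzero real meromorphic functions on $X$, no two of them proportional, such that $F=g_1+\dots+g_t$ is not identically zero. Let $\Delta$ be a union of $b\ge1$ disjoint open arcs which contain no zero and no pole of any ratio $g_i/g_j$. Then the number of zeros of $F/g_1$ in $\Delta$, counted with multiplicity, is at most
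\begin{equation}\label{eq:main}
b\,(t-1)+\sum_{1\le i<j\le t}\bigl(2\gamma-2+\beta_\Delta(g_i/g_j)\bigr).
\end{equation}
\end{thm}

To apply this to a square polynomial system, one takes for $X$ the smooth compact model of a real component of the curve defined by all the equations but one. The $g_i$ are then the terms of the remaining equation.

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Let $X$ be the complexification of $L$, and let $g_i=c_iz^{u_i-u_1}$. Then $\gamma=0$ and $b=1$. The orders of $g_i/g_j$ at $a_0,\dots,a_{k-1}$ are the entries of $\bar u_i-\bar u_j$. The nonzero entries form $s_{ij}+1$ runs of constant sign, and each run spans a block. Hence $\beta_\Delta(g_i/g_j)\le s_{ij}+1$, and~\eqref{eq:main} gives~\eqref{eq:line}.
\end{proof}

\section{Bounds and the number of monomials}\label{sec:coro}

We begin with two consequences of Theorem~\ref{thm:line}, whose hypotheses we keep.

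\begin{corollary}\label{cor:k}
We have
\[
n_f(C)\le t-1+(k-2)\binom t2\le t-1+n\binom t2 .
\]
If each monomial of $f$ involves at most $q\ge1$ variables, then also $n_f(C)\le t-1+(2q-2)\binom t2$, whatever the dimension.
\end{corollary}

\begin{proof}
We have $s_{ij}\le k-1$. In the second case $\bar u_i-\bar u_j$ has at most $2q$ nonzero entries, so $s_{ij}\le 2q-1$.
\end{proof}

The next corollary describes supports for which the classical rule holds unchanged. For $k=2$ it is Descartes' rule itself.

\begin{corollary}
Assume that $s_{ij}=1$ for all $i<j$, and that the first entries $m_1,\dots,m_t$ of $\bar u_1,\dots,\bar u_t$ are strictly increasing. Then $n_f(C)\le\sgnvar(c_1,\dots,c_t)$.
\end{corollary}

\begin{proof}
Choose a coordinate $y$ on $L$ with $a_0=0$ and $\Delta=(0,\infty)$, and put $h_i=z^{u_i-u_1}$. Near $0$ we have $h_i=y^{m_i-m_1}e_i(y)$, with $e_i$ analytic and $e_i(0)>0$. Let $i_1<\dots<i_\ell$. The lowest coefficient at $0$ of the Wronskian $W(h_{i_1},\dots,h_{i_\ell})$ is a positive multiple of the Vandermonde determinant of $m_{i_1},\dots,m_{i_\ell}$. So this Wronskian is positive for small $y>0$, and the functions are linearly independent. By Theorem~\ref{thm:line}, no nontrivial combination of them has a zero of multiplicity at least $\ell$ in $\Delta$. Hence the Wronskian is positive on all of $\Delta$.

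By \cite[Part~V, items 87 and 90]{PS}, a sequence of analytic functions obeys Descartes' rule on any interval where the Wronskians of all its subsequences are positive.
\end{proof}

We now turn to curves, and count the real solutions in all orthants together.

\begin{corollary}\label{cor:euler}
Let $X$ and $g_1,\dots,g_t$ be as in Theorem~\ref{thm:main}. Let $S\subset X$ be a finite set with $|S|\ge2$ which contains the zeros and poles of all the $g_i$, and put $\chi=2\gamma-2+|S|$. Then $F$ has at most
\begin{equation}\label{eq:euler}
\binom t2\chi+(t-1)(\chi+2)
\end{equation}
zeros in $X(\R)\setminus S$, counted with multiplicity.
\end{corollary}

\begin{proof}
We may assume $X(\R)\neq\emptyset$. From each circle of $X(\R)$ which misses $S$, remove one point where $F\neq0$. What is left of $X(\R)\setminus S$ is a union of $b$ open arcs. By Harnack's theorem there are at most $\gamma+1$ circles. Hence $b\le|S|+\gamma$ if $S$ has a real point, and $b\le\gamma+1$ otherwise. In both cases $b\le\chi+2$. Now use~\eqref{eq:main} with $\beta_\Delta(g_i/g_j)\le|S|$.
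\end{proof}

\begin{thm}\label{thm:degree}
Let $f_1,\dots,f_n,f$ be real polynomials in $n+1$ variables. Assume that $f_i$ has degree $d_i\ge1$ and that $f$ has $t$ terms. Put
\[
\chi=d_1\cdots d_n\,(d_1+\dots+d_n).
\]
Then the system $f_1=\dots=f_n=f=0$ has at most $\binom t2\chi+(t-1)(\chi+2)$ nondegenerate solutions in $(\R^*)^{n+1}$. In particular, a plane curve of degree $d$ and a curve defined by $t$ monomials have at most
\[
\binom t2d^2+(t-1)(d^2+2)
\]
nondegenerate intersection points in $(\R^*)^2$.
\end{thm}

\begin{proof}
Nondegenerate solutions survive small perturbations. So we may assume that $f_1,\dots,f_n$ are generic real polynomials of their degrees. They then define a smooth connected curve $X\subset\CP^{n+1}$ of degree $\delta=d_1\cdots d_n$, contained in no coordinate hyperplane. By adjunction, $2\gamma-2=\delta(\sum d_i-n-2)$. The $n+2$ coordinate hyperplanes meet $X$ in a set $S$ of at most $(n+2)\delta$ points, so $2\gamma-2+|S|\le\chi$. If there is a nondegenerate solution, then $f$ does not vanish identically on $X$. Collect the terms of $f$ which are proportional on $X$ and apply Corollary~\ref{cor:euler}.
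\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first isolate the positivity on which the proof rests. We then construct the matrix $H$, counting the linear conditions that this requires, and finally apply the maximum principle. Local coordinates at real points are always chosen so that $\sigma$ is complex conjugation.

\subsection{A subharmonic function}

\begin{lemma}\label{lem:sub}
Let $\omega_1,\dots,\omega_t$ and $g_1,\dots,g_t$ be holomorphic functions on a disc. Let $H_{ij}$ be real functions with $dH_{ij}=\im(\omega_ig_j\,dz)$. Then $u=\sum_{i,j}H_{ij}H_{ji}$ satisfies
\[
\frac{\partial^2u}{\partial z\,\partial\bar z}=\frac12\,\Bigl|\sum_{i=1}^t\omega_i\,\overline{g_i}\Bigr|^2 .
\]
In particular, $u$ is subharmonic.
\end{lemma}

\begin{proof}
Each $H_{ij}$ is harmonic. We have $\partial_zH_{ij}=\omega_ig_j/(2\sqrt{-1})$, and $\partial_{\bar z}H_{ij}$ is the conjugate of this. Therefore
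\[
\partial_z\partial_{\bar z}u=2\sum_{i,j}\partial_zH_{ij}\,\partial_{\bar z}H_{ji}
=\frac12\Bigl(\sum_i\omega_i\overline{g_i}\Bigr)\Bigl(\sum_j\overline{\omega_j}\,g_j\Bigr).\qedhere
\]
\end{proof}

We also use the following elementary estimates. Let $\alpha$ be a meromorphic differential near $z=0$, and let $m\ge0$.
\begin{itemize}
\item[(E1)] If $\alpha$ has a pole of order at most $m$, then any primitive of $\im\alpha$ on a half-disc or a punctured disc centered at $0$ is $O(|z|^{-m})$.
\item[(E2)] If $\alpha$ vanishes to order at least $m$, then the primitive of $\im\alpha$ which vanishes at $0$ is $O(|z|^{m+1})$.
\end{itemize}

\subsection{The linear conditions}\label{ssec:conditions}
Dividing all the functions by $g_1$, we may assume that $g_1=1$. Let $S$ be the finite set of zeros and poles of the $g_i$; it is disjoint from $\Delta$. Let $Y$ be the finite set of zeros of $F$ in $\Delta$, let $\nu_y$ be the multiplicity of $y\in Y$, and put $Z=\sum_y\nu_y$. In each of the $b$ arcs of $\Delta$, choose a compact arc which contains all the points of $Y$ in that arc. Call these compact arcs $D_1,\dots,D_b$, and let $D$ be their union.

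Fix a local coordinate $z$ centered at each $y\in Y$. Let $\Theta$ be the space of families $\theta=(\theta_y)_{y\in Y}$ of principal parts
\[
\theta_y=\sum_{m=1}^{\nu_y}\theta_{y,m}\,z^{-m}\,dz,\qquad \theta_{y,m}\in\R .
\]
It is a real vector space of dimension $Z$. Note that $F\theta_y$ is holomorphic at $y$. We impose three groups of real linear conditions on $\theta$, each defined on the subspace cut out by the previous ones.

\smallskip
\noindent\emph{Conditions} (A). We require that
\begin{equation}\label{eq:A}
\sum_{y\in Y\cap D_l}\Res_y(g_j\theta_y)=0\qquad(1\le j\le t,\ 1\le l\le b).
\end{equation}
For fixed $l$, the left members add up to zero, because $F\theta_y$ is holomorphic. So these are at most $b(t-1)$ independent conditions.

\smallskip
Assume (A). For each $i$ there is a meromorphic differential $\psi_i$ on $X$, holomorphic outside $Y$, with the same principal part as $g_i\theta_y$ at each $y\in Y$. Indeed, the prescribed residues have sum zero. The period of $\psi_i$ around each $D_l$ vanishes, so its periods on $X\setminus D$ depend only on homology classes in $X$. Taking imaginary parts of periods is an $\R$-linear isomorphism from the holomorphic differentials onto $H^1(X;\R)$. Hence there is a unique choice of $\psi_i$ with real periods, and we make this choice. By uniqueness, $\psi_i$ depends linearly on $\theta$ and is a real differential. We put
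\[
\omega_i=\psi_i/g_i,\qquad \alpha_{ij}=g_j\,\omega_i=(g_j/g_i)\,\psi_i .
\]
All the $\omega_i$ have the \emph{same} principal part $\theta_y$ at $y\in Y$. Since $\alpha_{ij}$ is real, we have $\sigma^*\im\alpha_{ij}=-\im\alpha_{ij}$.

For each pair $i<j$, fix $\beta_\Delta(g_i/g_j)$ disjoint blocks which cover the zeros and poles of $g_i/g_j$, and use the same blocks for $g_j/g_i$. For $i\neq j$, let $P_{ij}$ be the union of those blocks which contain poles of $g_j/g_i$. Then $P_{ij}$ is nonempty and $\sigma$-invariant, and the three sets $P_{ij}$, $P_{ji}$, $D$ are pairwise disjoint. Suppose that $P_{ij}$ consists of $\rho_{ij}$ real arcs and $\kappa_{ij}$ pairs of conjugate nonreal points. Then
\begin{equation}\label{eq:beta}
\beta_\Delta(g_i/g_j)=\rho_{ij}+\rho_{ji}+2\kappa_{ij}+2\kappa_{ji}.
\end{equation}
We set $P_{ii}=\emptyset$. For all $i,j$, the differential $\alpha_{ij}$ is holomorphic on the connected open set $X_{ij}=X\setminus(D\cup P_{ij})$.

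\smallskip
\noindent\emph{Conditions} (B). For $i\ne j$, we require that $\im\alpha_{ij}$ be exact on $X_{ij}$.

This takes at most $\gamma+\rho_{ij}+\kappa_{ij}-1$ conditions. Indeed, the periods of $\im\alpha_{ij}$ around the $D_l$ vanish by~\eqref{eq:A}. So its periods around the components of $P_{ij}$ have sum zero. They are equal at conjugate points, because $\sigma$ reverses both the orientation and the sign of the form. Thus $\rho_{ij}+\kappa_{ij}-1$ conditions make them all vanish. The form then defines a class in the $(-1)$-eigenspace of $\sigma^*$ on $H^1(X;\R)$. This eigenspace has dimension $\gamma$, since $\sigma^*$ changes the sign of the intersection form and so both eigenspaces are isotropic.

\smallskip
Assume (B). The form $\im\alpha_{ii}=\im\psi_i$ is exact on $X_{ii}$ by the choice of $\psi_i$. So for all $i,j$ there is a harmonic function $H_{ij}$ on $X_{ij}$ with $dH_{ij}=\im\alpha_{ij}$. The function $H_{ij}+H_{ij}\circ\sigma$ is constant, and we normalize $H_{ij}$ so that this constant is zero. Then $H_{ij}$ depends linearly on $\theta$, and
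\begin{equation}\label{eq:real}
H_{ij}=0\quad\text{on } X(\R)\cap X_{ij}.
\end{equation}

\noindent\emph{Conditions} (C). For $i\neq j$, we require that $H_{ij}$ vanish at the nonreal points of $P_{ji}$. As $H_{ij}\circ\sigma=-H_{ij}$, this takes $\kappa_{ji}$ conditions. Together with~\eqref{eq:real}, they give
\begin{equation}\label{eq:vanish}
H_{ij}=0\quad\text{on }P_{ji}.
\end{equation}

By~\eqref{eq:beta}, the conditions (B) and (C) for $(i,j)$ and $(j,i)$ together number at most $2\gamma-2+\beta_\Delta(g_i/g_j)$. Hence the total number of conditions is at most~\eqref{eq:main}.

\subsection{The proof of Theorem~\ref{thm:main}}
Let $\theta$ satisfy (A), (B) and (C). Let $P$ be the union of all the $P_{ij}$, so that $S\subset P\subset X(\R)\cup S$. On $X\setminus(D\cup P)$ we define
\[
u=\sum_{i,j}H_{ij}H_{ji}.
\]
This function is subharmonic by Lemma~\ref{lem:sub}.

\begin{lemma}\label{lem:boundary}
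The function $u$ extends continuously to $X$, and the extension vanishes on $X(\R)$.
\end{lemma}

\begin{proof}
We first work on $X\setminus D$, one product $H_{ij}H_{ji}$ at a time. Outside $P_{ij}\cup P_{ji}$ this product is continuous, and it vanishes at real points by~\eqref{eq:real}. Let $a\in P_{ij}$, and let $m\ge0$ be the order of the pole of $g_j/g_i$ at $a$. The differentials $\psi_i$ and $\psi_j$ are holomorphic at $a$. So $\alpha_{ij}$ has a pole of order at most $m$, and $\alpha_{ji}$ vanishes to order at least $m$. In a coordinate centered at $a$, we get $H_{ij}=O(|z|^{-m})$ by (E1), and $H_{ji}=O(|z|^{m+1})$ by (E2) and~\eqref{eq:vanish}. The product therefore tends to $0$ at $a$. The same holds for $a\in P_{ji}$, by symmetry.

It remains to show that $u$ tends to $0$ at each point of $D_l$. Let $U$ be a small simply connected neighborhood of $D_l$, disjoint from $P$ and from the rest of $D$. On the connected set $U\setminus D_l$ we write
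\[
H_{ij}=h_j+G_{ij},\qquad h_j=H_{1j}.
\]
Then
\begin{equation}\label{eq:expand}
u=\Bigl(\sum_jh_j\Bigr)^2+2\sum_ih_i\Bigl(\sum_jG_{ij}\Bigr)+\sum_{i,j}G_{ij}G_{ji},
\end{equation}
and
\[
dG_{ij}=\im\bigl(g_j(\omega_i-\omega_1)\bigr),\qquad d\sum_jh_j=\im(F\omega_1).
\]
The differentials $\omega_i-\omega_1$ and $F\omega_1$ are real and holomorphic on $U$. Hence $G_{ij}$ and $\sum_jh_j$ extend harmonically to $U$, and they are locally constant on $U\cap X(\R)$. By~\eqref{eq:real} they vanish there. So the first and last terms of~\eqref{eq:expand} tend to $0$ along $D_l$.

For the middle term, let $a\in D_l$ and let $\nu\ge0$ be the order of $F$ at $a$. We have $h_i=O(|z|^{-\nu})$ by (E1). On the other hand,
\[
d\sum_jG_{ij}=\im\bigl(F(\omega_i-\omega_1)\bigr),
\]
so $\sum_jG_{ij}=O(|z|^{\nu+1})$ by (E2). The middle term tends to $0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
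Since $\dim\Theta=Z$, it suffices to show that (A), (B) and (C) force $\theta=0$.

The function $u$ is continuous on $X$ and subharmonic on $X\setminus(X(\R)\cup S)$. Isolated singularities of bounded subharmonic functions are removable, so $u$ is subharmonic on $X\setminus X(\R)$. It vanishes on the nonempty set $X(\R)$. By the maximum principle, $u\le0$ on $X$.

Pick a point $a\in\Delta\setminus D$. Then $u$ is subharmonic on a full disc $U$ centered at $a$, and $u(a)=0$ is its maximum. Hence $u\equiv0$ on $U$. Write $\omega_i=\omega_i(z)\,dz$ on $U$. Since $\overline{g_i(z)}=g_i(\bar z)$, Lemma~\ref{lem:sub} gives
\[
\sum_i\omega_i(z)\,g_i(\bar z)=0\qquad(z\in U).
\]
A holomorphic function on $U\times U$ which vanishes at all points $(z,\bar z)$ is zero. Thus $\sum_i\omega_i(z)g_i(z')=0$ for all $z,z'\in U$.

Choose $z'\in U$ with $F(z')\ne0$. The meromorphic differential $\sum_ig_i(z')\,\omega_i$ vanishes on $U$, hence on $X$. Its principal part at $y\in Y$ is $F(z')\,\theta_y$. Therefore $\theta=0$.
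\end{proof}

\section{Optimality of the bounds}\label{sec:opt}

\subsection{Integer exponents}
Like~\eqref{eq:BD}, the bound~\eqref{eq:line} is not attained for every support. For $t=2$ the rule of~\cite{BDF} can be smaller, and for $k=3$ one always has $n_f(C)\le2t-2$ by~\cite{Av}. We show that every value of~\eqref{eq:line} is attained, which extends \cite[Theorem~5.1(1)]{BD}. We also show that quadratically many pairs of terms can contribute fully at the same time.

\begin{thm}\label{thm:optimal}
Let $t\ge2$.
\begin{enumerate}
\item For every $w\ge0$ there is a system~\eqref{eq:system} with $t$ terms such that
\[
\sum_{i<j}(s_{ij}-1)=w\quad\text{and}\quad n_f(C)=t-1+w .
\]
\item For every $m\ge1$ there is a system~\eqref{eq:system} with $t$ terms such that $s_{ij}\le 2m+t$ for all $i<j$, and
\[
2m\lfloor t^2/4\rfloor-1\ \le\ n_f(C)\ <\ \infty .
\]
For this system the two members of~\eqref{eq:line} differ by at most $t^3$.
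\end{enumerate}
\end{thm}

\begin{proof}
We use the usual method of widely separated scales. Let $\tau_1\cdots\tau_N$ be a word in which each of the letters $1,\dots,t$ occurs. Start with $g_1=\dots=g_t=1$. At step $r=1,\dots,N$, multiply $g_{\tau_r}$ by $(1+\epsilon_ry)^{e_r}$, where $e_r$ exceeds the current degrees of all the $g_i$. Then choose $y_r>y_{r-1}$ (with $y_0=0$) so large that $g_{\tau_r}(y_r)>\sum_{i\ne\tau_r}g_i(y_r)$. We take $\epsilon_1>\epsilon_2>\dots>0$, with $\epsilon_r$ so small that the inequalities at $y_1,\dots,y_{r-1}$ are preserved.

The $g_i$ are monomials in the forms $1+\epsilon_1y,\dots,1+\epsilon_Ny,1$, where the last form makes them homogeneous. These forms, with one of them repeated if $N=1$, define a matrix $C$. They are listed in the order of their zeros. The nonzero entries among the first $N$ entries of $\bar u_i-\bar u_j$ correspond to the occurrences of $i$ and $j$ in the word. The final entry has the sign opposite to the last of these. So $s_{ij}$ is the number of runs in the subword formed by the letters $i$ and $j$.

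(1) For $t=2$, take the word $1212\cdots$ of length $w+1$. Then $s_{12}=w+1$. The values of $g_1-g_2$ at $-1/\epsilon_1,y_1,\dots,y_{w+1}$ alternate in sign, which gives $w+1$ zeros. To pass from $t$ to $t+1$ terms, add a multiple of $\prod_r(1+\epsilon_ry)^e$, where $e$ exceeds all previous degrees. The new numbers $s_{i,t+1}$ are equal to $1$. Take the new coefficient small, with sign opposite to that of the previous sum at $+\infty$. This creates one more sign change. Equality follows from Theorem~\ref{thm:line}.

(2) Split $\{1,\dots,t\}$ into sets $I$ and $J$ of sizes $\lfloor t/2\rfloor$ and $\lceil t/2\rceil$. Concatenate the words $(ij)^m$ for all $(i,j)\in I\times J$. The values of $\sum_{i\in I}g_i-\sum_{j\in J}g_j$ at the $2m\lfloor t^2/4\rfloor$ points $y_r$ alternate in sign, which gives the lower bound. Counting runs, we find $s_{ij}\le2m+t-2$ for $(i,j)\in I\times J$, and $s_{ij}\le t+1$ for the other pairs. So the right member of~\eqref{eq:line} is at most $2m\lfloor t^2/4\rfloor+t-1+t\binom t2$.
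\end{proof}

For a trinomial on a line in the plane we have $\chi=1$, and~\eqref{eq:euler} gives $9$ real solutions in the torus. This is attained: it agrees with the sharp bound $11$ of Bihan and El Hilany~\cite{BE}, which includes two points on the coordinate axes.

One might hope to replace each $s_{ij}$ in~\eqref{eq:line} by the optimal circuit bound of~\cite{BDF}, namely one plus the sign variation of the partial sums of $\bar u_i-\bar u_j$. This fails by an arbitrarily large amount.

\begin{example}
Let $g_1,g_2$ be monic polynomials of degree $d$ with negative roots $r_i$ and $r'_i$ respectively, where $r_1<r_1'<r_2<\dots<r_d<r_d'$. Then $g_1+g_2$ has a simple root in each interval $(r_i,r_i')$. Let $Q$ have degree $d$ and $d$ positive roots. For small $\epsilon\neq0$, the polynomial $g_3=g_1+g_2-\epsilon Q$ also has one root in each of these intervals. So $g_1+g_2-g_3$ is a trinomial in $3d$ linear forms, and it has $d$ zeros in $\Delta$.

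The roots of any two of the $g_i$ interlace. Hence the partial sums of $\bar u_i-\bar u_j$ have no sign change, and the modified rule would give the bound $2$.
\end{example}

\subsection{Real exponents}
The count $n_f(C)$ makes sense for $u_i\in\R^{n+2}$, and~\eqref{eq:BD} remains valid in this generality. With three terms, Theorem~\ref{thm:line} needs integer exponents.

\begin{example}
Let $k\ge4$, and let $p_r$ be a coordinate which vanishes at $a_r$. The $k$ functions $1$ and $\ell_r=\log(p_r/p_{k-1})$, $0\le r\le k-2$, are linearly independent on $\Delta$. So some combination $E$ of them has $k-1$ simple zeros. Put $G=\sum_r\ell_r$, and scale $E$ so that its coefficients are smaller than $1$ in absolute value. For $\epsilon>0$, the function
\[
1-2e^{\epsilon G}+e^{\epsilon(2G+E)}=\epsilon E+O(\epsilon^2)
\]
is a trinomial with real exponents and $s_{12}=s_{13}=s_{23}=1$. For small $\epsilon$ it has at least $k-1>2$ zeros in $\Delta$.
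\end{example}

Here and below we use a standard fact: an $N$-dimensional space of real analytic functions on an interval contains a function with $N-1$ simple zeros. It suffices to prescribe these zeros close to a point where the Wronskian of a basis does not vanish.

Although the rule of signs fails, the bound $2+3(k-2)$ of Corollary~\ref{cor:k} survives for trinomials, and it becomes exact. For $k=3$ this is the bound $5$ of Li, Rojas and Wang~\cite{LRW}, attained by the example of Haas~\cite{Ha}. The count of level curves in the proof is close in spirit to the use of dessins d'enfants in~\cite{B07,ET}.

\begin{thm}\label{thm:real}
Let $k\ge3$. A homogeneous trinomial with real exponents has at most $3k-4\le3n+2$ simple zeros in $\Delta$. For every $n\ge1$, the value $3n+2$ is attained.
\end{thm}

\begin{proof}
\emph{Upper bound.} Choose a coordinate $y$ on $L$ in which $\Delta$ is bounded and all the $a_r$ are finite. After division by one term, the trinomial is $F=1+h_1+h_2$, where
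\[
h_i=c_i\prod_r|y-a_r|^{\lambda_{ir}},\qquad \sum_r\lambda_{ir}=0 .
\]
Suppose that $F$ has $Z$ simple zeros. After a small perturbation, all the numbers $\lambda_{1r}$, $\lambda_{2r}$ and $\lambda_{1r}-\lambda_{2r}$ are nonzero. We have $h_i'=h_iQ_i/\prod_r(y-a_r)$, where $\deg Q_i\le k-2$ and $Q_i(a_r)\ne0$. The function $h_1Q_1+h_2Q_2$ changes sign at least $Z-1$ times in $\Delta$, and this persists if we perturb $Q_1$. We may thus assume that $Q_1$ and $Q_2$ are coprime. Then
\[
\varphi=-\frac{h_1Q_1}{h_2Q_2}
\]
takes the value $1$ at $Z-1$ distinct points of $\Delta$, which we call \emph{marked}.

The function $\varphi$ extends meromorphically to the simply connected domain $\CP^1\setminus(\RP^1\setminus\Delta)$. Let $\Sigma$ consist of the $a_r$ and of the zeros and poles of $Q_1/Q_2$ in $\CP^1$, the latter counted with multiplicity. Then $|\Sigma|\le k+2(k-2)=3k-4$. The function $v=\log|\varphi|$ extends harmonically to $\CP^1\setminus\Sigma$, and tends to $\pm\infty$ at each point of $\Sigma$. After rescaling $Q_1$ slightly, $0$ is a regular value of $v$. So $\{v=0\}$ is a finite union of disjoint Jordan curves.

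For each such curve $\Gamma$, let $B_\Gamma$ be the open disc bounded by $\Gamma$ which does not contain $a_0$. Let $\Omega_\Gamma\subset B_\Gamma$ be the component of $\CP^1\setminus\{v=0\}$ adjacent to $\Gamma$. The regions $\Omega_\Gamma$ are pairwise disjoint and do not contain $a_0$. By the maximum principle, each of them meets $\Sigma$.

A curve $\Gamma$ which meets $\RP^1$ is invariant under conjugation, so it has exactly two real points. Suppose that both are marked. Then the connected set $\RP^1\setminus\Delta$, which contains $a_0$, is disjoint from the closure of $B_\Gamma$. So $\varphi$ is meromorphic on this closure, and it maps $\Omega_\Gamma$ properly onto one of the two discs bounded by the unit circle. It takes the value $1$ at two boundary points, where it is locally invertible. Hence its degree on $\Omega_\Gamma$ is at least $2$, and $\Omega_\Gamma$ contains at least two points of $\Sigma$, counted with multiplicity.

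In all cases, $\Omega_\Gamma$ contains at least as many points of $\Sigma$ as $\Gamma$ has marked points. Summing over $\Gamma$ gives $Z-1\le|\Sigma|-1$, so $Z\le3k-4$.

\smallskip
\emph{Sharpness.} Let $T_n$ be the Chebyshev polynomial of degree $n$, and put
\[
A=(T_n+1)/2,\qquad B=(T_n-1)/2 .
\]
The roots of $AB$ are the points $\xi_r=\cos(r\pi/n)$, $0\le r\le n$. Each is a root of exactly one of $A$ and $B$, and it is a double root if $0<r<n$. Thus $A-B-1$ is a trinomial in the $n+2$ forms $y-\xi_0,\dots,y-\xi_n,1$, and it vanishes identically on $\Delta=(1,\infty)$.

We deform it by varying the leading coefficients of $A$ and $B$, the points $\xi_r$, and the exponent of each $y-\xi_r$ in each of $A$ and $B$. The first order variations form a vector space $V$. It is spanned by the $2n+2$ functions
\[
A\log(y-\xi_r),\qquad B\log(y-\xi_r),
\]
and by $n+3$ polynomials: $A$, $B$, and for each $r$ whichever of $A/(y-\xi_r)$ and $B/(y-\xi_r)$ is a polynomial.

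The logarithmic functions are linearly independent modulo polynomials, as the monodromy around each $\xi_r$ shows. A linear relation among the polynomials has the form
\[
A\Bigl(e+\sum_{A(\xi_r)=0}\frac{e_r}{y-\xi_r}\Bigr)=B\Bigl(e'+\sum_{B(\xi_r)=0}\frac{e_r}{y-\xi_r}\Bigr).
\]
The common value determines the relation. It is a polynomial of degree at most $n$ which vanishes at $\xi_1,\dots,\xi_{n-1}$. So the relations form a space of dimension at most $2$, and $\dim V\ge(2n+2)+(n+1)=3n+3$.

Choose $E\in V$ with $3n+2$ simple zeros in $\Delta$. The corresponding deformation is a trinomial equal to $\epsilon E+O(\epsilon^2)$, in the $C^1$ sense on compact subsets of $\Delta$. For small $\epsilon\neq0$ it has $3n+2$ simple zeros at which all the forms are positive.
\end{proof}

For real exponents and arbitrary $t$, the terms of $f$ are not meromorphic on any compact curve in general, and the proof of Theorem~\ref{thm:main} does not apply. Whether the quadratic bound $t-1+(k-2)\binom t2$ always holds in that setting is left open here.

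\end{document}
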